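# Exact hole probabilities and large deviations for random zero divisors in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithm of the hole probability of the $SU(m+1)$ random polynomial of degree $N$ up to $O(N^m)$, for polydiscs and balls of every radius. On an arbitrary polarized manifold, we prove a large deviation principle for Gaussian zero divisors. For a large class of holes, we then obtain the exact decay rate of the hole probability and the limit of the conditioned zeros.

## 1. Introduction

Let $(L,h)$ be a positive line bundle on a compact connected complex manifold $X$ of dimension $m$. Put
$$dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad \omega=c_1(L,h),\qquad dV=\omega^m/m!,\qquad V=\int_XdV .$$
Let $\gamma_N$ be the standard complex Gaussian measure on $H_N=H^0(X,L^N)$ for the $L^2(dV)$ inner product. The *hole probability* of a set $U$ is
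$$P_N(U)=\gamma_N\{s: s\text{ has no zero in }U\}.$$
For $\mathcal O(1)\to\mathbb{CP}^m$ with the Fubini–Study metric, the random section is a constant multiple of the $SU(m+1)$ polynomial
$$f(z)=\sum_{|\alpha|\le N}c_\alpha\binom N\alpha^{1/2}z^\alpha,$$
where the $c_\alpha$ are independent standard complex Gaussians.

### Previous results

Shiffman, Zelditch and Zrebiec [SZZ] proved that $e^{-CN^{m+1}}\le P_N(U)\le e^{-cN^{m+1}}$ for a nonempty open set $U$, provided some section of $L$ has no zero on $\overline U$. They asked whether an exact rate exists.

Zhu [Zh] found the rate for $SU(m+1)$ polynomials on polydiscs of radius $r\ge1$, with error $o(N^{m+1})$. For $r<1$ he gave upper and lower bounds, which agree only when $m=1$. To my knowledge, no other exact rate was known for $m\ge2$.

For $m=1$ much more is known. Zeitouni and Zelditch [ZZ, Ze] proved a large deviation principle. Dinh, Ghosh and Wu [DGW] obtained the exact rate and the limit of the conditioned zeros. Wu and Xie [WX] reduced the error in $\log P_N(U)$ to $O(N\log N)$. These works rely on the joint density of the zeros, which is unavailable for hypersurfaces. Their extension to higher dimensions is posed as open by Marinescu and Vu [MV, §4, in particular Problem 4.14].

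### New results

Let $m=m_1+\dots+m_\ell$ with $m_i\ge1$, and let $r_1,\dots,r_\ell>0$. On the simplex $\Sigma=\{x\in\mathbb R^\ell_{\ge0}:\sum x_i\le1\}$ put $x_0=1-\sum_{i\ge1}x_i$ and
$$F(x)=\sum_{i=1}^\ell x_i\log r_i^2-\sum_{i=0}^\ell x_i\log x_i,\qquad d\nu=\prod_{i=1}^\ell\frac{x_i^{m_i-1}}{(m_i-1)!}\,dx .$$

**Theorem A.** *Let $U$ be the product of the balls $B(0,r_i)\subset\mathbb C^{m_i}$. For $SU(m+1)$ polynomials,*
$$\log P_N(U)=-N^{m+1}\int_\Sigma F_+\,d\nu+\Big(m-\frac\ell2\Big)\,\nu\{F>0\}\,N^m\log N+O(N^m).$$

The case $\ell=m$ extends Zhu's main theorem to all radii and adds the next term. For $r\ge1$ that term is $N^m\log N/(2(m-1)!)$. The case $\ell=1$ is the Euclidean ball. Even for the disc in dimension one, the error is smaller than that of [WX].

For general $X$, let $\mathcal T$ be the compact space of positive closed $(1,1)$-currents in $c_1(L)$. Each $T\in\mathcal T$ has the form $\omega_u=\omega+dd^cu$ with $u$ an $\omega$-plurisubharmonic ($\omega$-psh) function. Define
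$$I(\omega_u)=V\sup_Xu-E(u),\qquad E(u)=\frac1{(m+1)!}\sum_{j=0}^m\int_Xu\,\omega_u^j\wedge\omega^{m-j}.$$
Here $E$ is the Monge–Ampère energy, extended from smooth $u$ by decreasing limits.

**Theorem B.** *The currents $T_s=N^{-1}[Z_s]$ satisfy the large deviation principle in $\mathcal T$ with speed $N^{m+1}$ and good rate function $I$. That is, for closed $\mathcal F$ and open $\mathcal O$,*
$$\limsup_{N\to\infty}\frac{\log\gamma_N\{T_s\in\mathcal F\}}{N^{m+1}}\le-\inf_{\mathcal F}I,\qquad \liminf_{N\to\infty}\frac{\log\gamma_N\{T_s\in\mathcal O\}}{N^{m+1}}\ge-\inf_{\mathcal O}I .$$

The currents vanishing on a given nonempty open set form a set with empty interior. Theorem B therefore gives no lower bound for hole probabilities, and a separate argument is needed. For $A\subset X$ put
$$J(A)=\inf\{I(T):T\in\mathcal T,\ \operatorname{supp}T\cap A=\emptyset\}.$$
For a nonempty open set $U$, let $\mathcal N(U)$ be the set of $N\ge1$ for which some $s\in H_N$ has no zero on $\overline U$. Call $U$ *admissible* if $\mathcal N(U)\ne\emptyset$, and *regular* if moreover $J(U)=J(\overline U)$. Under the hypothesis of [SZZ], $\mathcal N(U)$ contains every $N$.

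**Theorem C.** *Let $U$ be admissible.*

1. *We have $0<J(U)<\infty$, and the infimum is attained at a unique current $T_U$.*
2. *As $N\to\infty$ in $\mathcal N(U)$,*
$$-J(\overline U)-o(1)\le N^{-m-1}\log P_N(U)\le-J(U)+o(1).$$
3. *If $U$ is regular, then $\log P_N(U)\sim-J(U)N^{m+1}$ along $\mathcal N(U)$. Moreover, for each neighbourhood $\mathcal O$ of $T_U$ there is $c>0$ such that, for large $N\in\mathcal N(U)$,*
$$\gamma_N\{T_s\notin\mathcal O\mid Z_s\cap U=\emptyset\}\le e^{-cN^{m+1}}.$$

*The following sets are regular:*

- *(a) all but countably many members of any family $(U_t)$ of admissible sets with $\overline U_t\subset U_{t'}$ for $t<t'$;*
- *(b) for $\mathcal O(1)\to\mathbb{CP}^m$, every bounded domain in $\mathbb C^m$ that is convex, or more generally star-shaped with respect to all points of some ball;*
- *(c) on any $X$, every sufficiently small geodesic ball about any given point.*

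*In cases (b) and (c), $\mathcal N(U)$ contains all large $N$.*

This answers the question of [SZZ] for these sets. I do not claim that every admissible set is regular.

The restriction to $\mathcal N(U)$ cannot be dropped. A thin neighbourhood of $\mathbb{RP}^2\subset\mathbb{CP}^2$ misses the conic $\sum z_j^2=0$, but it meets every curve of odd degree by the Borsuk–Ulam theorem.

Section 2 is elementary and independent of the rest. Throughout, $c$ and $C$ denote positive constants independent of the degree.

## 2. Proof of Theorem A

Let $S=\prod\partial B(0,r_i)$, with its invariant probability measure $\mu$. The monomials $e_\alpha=z^\alpha/\|z^\alpha\|_{L^2(\mu)}$ are orthonormal, and
$$f=\sum c_\alpha\lambda_\alpha^{1/2}e_\alpha,\qquad \lambda_\alpha=\binom N\alpha\|z^\alpha\|_{L^2(\mu)}^2 .$$

Say that $\alpha$ has *type* $k=(k_1,\dots,k_\ell)$ if $z^\alpha$ has degree $k_i$ in the $i$-th group of variables, and put $k_0=N-\sum k_i$. There are $M_k=\prod_i\binom{k_i+m_i-1}{m_i-1}$ indices of type $k$. By unitary invariance, the sum of $|e_\alpha|^2$ over them equals $M_k$ on $S$. The formula for the norm of a monomial on a sphere [Ru, 1.4.9] gives
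$$\lambda_\alpha=\frac1{M_k}\,\frac{N!}{k_0!\cdots k_\ell!}\prod_{i=1}^\ell r_i^{2k_i}.\tag{1}$$

Set
$$A=\{\alpha:\lambda_\alpha>1\},\qquad d=|A|,\qquad \mathcal S_N=\sum_{\alpha\in A}\log\lambda_\alpha .$$
Then $0\notin A$, and $\sum_{\alpha\in A}|e_\alpha|^2=d$ on $S$ because $\lambda_\alpha$ depends only on the type. We first prove
$$\log P_N(U)=-\mathcal S_N+O(N^m).\tag{2}$$

**Lemma 1.** *There is a set $\Lambda\subset S$ with $|\Lambda|\le CN^m$ such that $\sup_{\overline U}|p|\le2\max_\Lambda|p|$ for all polynomials $p$ of degree at most $N$.*

*Proof.* Suppose first that $|p|\le1$ on the unit ball of $\mathbb C^n$. Restricting to lines through $0$ shows that $|p|\le e$ on the ball of radius $1+1/N$. This ball contains
$$\{|z_1-1|<1/(2N),\ |z'|^2<1/(2N)\}.$$
If $|\xi|=1$ and $|1-\xi_1|\le\eta/N$, then $|\xi'|^2\le2\eta/N$. So for $\eta<1/4$, the Schwarz lemma and unitary invariance give
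$$|p(\xi)-p(\zeta)|\le4e\sqrt\eta\quad\text{whenever } |\xi|=|\zeta|=1,\ |1-\langle\xi,\zeta\rangle|\le\eta/N .$$
The function $|1-\langle\xi,\zeta\rangle|^{1/2}$ is a metric on the sphere, and its balls of radius $\delta$ have measure comparable to $\delta^{2n}$ [Ru, §5.1]. Hence there is a $\sqrt{\eta/N}$-net with $O_\eta(N^n)$ points.

Let $\Lambda$ be the product of the rescaled nets, with $4e\ell\sqrt\eta\le1/2$. The maximum of $|p|$ on $\overline U$ is attained on $S$. Moving one factor at a time from a maximum point to $\Lambda$ proves the lemma. ∎

### The lower bound in (2)

As in [Ni, Zh], we make the constant term dominate. Let $D=\binom{N+m}m$. By Lemma 1, $f$ has no zero in $U$ if
$$|c_0|^2>4D\qquad\text{and}\qquad\max_\Lambda|f-c_0|^2\le D.$$
These events are independent, and the first has probability $e^{-4D}$.

A centred complex Gaussian density of variance $\lambda\ge1$ is at least $\lambda^{-1}$ times the standard one. So the second event has probability at least
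$$e^{-\mathcal S_N}\,\mathbb P\{\max_\Lambda|\tilde f|^2\le D\},\qquad \tilde f=\sum_{\alpha\ne0}c_\alpha\min(1,\lambda_\alpha)^{1/2}e_\alpha .$$
At each point of $S$, the real and imaginary parts of $\tilde f$ have variance at most $D/2$. Šidák's inequality [Si] states that
$$\mathbb P\Big(\bigcap_j\{|X_j|\le a_j\}\Big)\ge\prod_j\mathbb P\{|X_j|\le a_j\}$$
for every centred real Gaussian vector. It gives $\mathbb P\{\max_\Lambda|\tilde f|^2\le D\}\ge 4^{-|\Lambda|}$, and the lower bound follows.

### The upper bound in (2)

Condition on all $c_\alpha$ with $\alpha\notin A$. Almost surely $c_0\neq0$. Near the origin write
$$f/c_0=1+\sum_{\alpha\ne0} a_\alpha e_\alpha,\qquad \log(f/c_0)=\sum_{\alpha\ne0}g_\alpha e_\alpha .$$
The conditional density of $(a_\alpha)_{\alpha\in A}$ is at most
$$\pi^{-d}|c_0|^{2d}e^{-\mathcal S_N}.\tag{3}$$
Each $g_\alpha-a_\alpha$ is a polynomial in the $a_\beta$ with $|\beta|<|\alpha|$. Thus $(a_\alpha)_{\alpha\in A}\mapsto(g_\alpha)_{\alpha\in A}$ is a triangular, volume-preserving bijection of $\mathbb C^A$. So (3) also bounds the conditional density of $(g_\alpha)_{\alpha\in A}$.

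Suppose that $f$ has no zero in $U$. Put $y_\alpha=-|\alpha|g_\alpha/N$ and $Q=1+2\sum_{\alpha\neq0} y_\alpha e_\alpha$, a holomorphic function on $U$. For $\zeta\in S$ we can write $f(t\zeta)/c_0=\prod_{j=1}^N(1-w_jt)$ with $|w_j|\le1$. Logarithmic differentiation gives
$$Q(t\zeta)=\frac1N\sum_{j=1}^N\frac{1+w_jt}{1-w_jt}.$$
Hence $\operatorname{Re}Q(t\zeta)\,d\mu(\zeta)$ is a probability measure for $0<t<1$. Integrate $\bar p$ against it, where $p=\sum_{\alpha\in A}p_\alpha e_\alpha$, and let $t\to1$. Together with Lemma 1, this gives
$$\Big|\sum_{\alpha\in A}y_\alpha\bar p_\alpha\Big|\le\sup_S|p|\le 3\max_{\zeta\in\Lambda,\ 0\le j\le3}\operatorname{Re}\big(i^j\,\overline{p(\zeta)}\big).$$

By separation, $(y_\alpha)_{\alpha\in A}$ lies in the convex hull of the $4|\Lambda|$ vectors $3i^j(\overline{e_\alpha(\zeta)})_{\alpha\in A}$. Each has length $3\sqrt d$. This symmetric polytope in $\mathbb R^{2d}$ is covered by the simplices spanned by $0$ and $2d$ of the vectors. By Hadamard's inequality, its volume is at most $2^{4|\Lambda|}(9d)^d/(2d)!$.

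Using (3) and $\mathbb E|c_0|^{2d}=d!$, we obtain
$$P_N(U)\le e^{-\mathcal S_N}\,2^{4|\Lambda|}\Big(\frac9\pi\Big)^d\,\frac{d!\,d^d}{(2d)!}\prod_{\alpha\in A}\Big(\frac N{|\alpha|}\Big)^2 .$$
Here $d=O(N^m)$, $d!\,d^d\le(2d)!$, and
$$\sum_{\alpha\in A}\log\frac N{|\alpha|}\le CN^{m-1}\sum_{j=1}^N\log\frac Nj=O(N^m).$$
This proves (2).

### Evaluation of $\mathcal S_N$

Put
$$t_N=\Big(m-\frac\ell2\Big)\frac{\log N}N,\qquad \Delta_k=1+\sum_{i=0}^\ell\log\frac{N+1}{k_i+1}.$$
Then $\sum_k\Delta_k=O(N^\ell)$ and $M_k=O(N^{m-\ell})$, so $\sum_kM_k\Delta_k=O(N^m)$.

For all $n\ge0$ we have $\log n!=n\log n-n+\frac12\log(n+1)+O(1)$. Also $\log M_k=(m-\ell)\log N+O(\Delta_k)$. Thus (1) gives
$$\log\lambda_\alpha=N\big(F(k/N)-t_N\big)+O(\Delta_k).$$

The cubes $C_k=k/N+[0,1/N]^\ell$ cover $\Sigma$. Only $O(N^{\ell-1})$ of them are not contained in $\Sigma$, and their types contribute $O(N^m)$ to $\mathcal S_N$. On each remaining cube,
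$$M_k=N^m\nu(C_k)+O(N^{m-\ell-1}),\qquad |F-F(k/N)|\le C\Delta_k/N .$$
For the second estimate, apply the mean value theorem to $x_i\log x_i$ when $k_i>2\ell$. Otherwise this term is itself $O(\log N/N)$. Therefore
$$\mathcal S_N=N^{m+1}\int_\Sigma(F-t_N)_+\,d\nu+O(N^m).$$

The function $F$ is concave, with maximum $F_*>0$. The homothety of ratio $1-t/F_*$ about a maximum point maps $\{F>0\}$ into $\{F>t\}$. Since $\nu$ has bounded density, it follows that $\nu\{0<F\le t\}=O(t)$. Hence
$$\int(F-t_N)_+\,d\nu=\int F_+\,d\nu-t_N\,\nu\{F>0\}+O(t_N^2).$$
Together with (2), this proves Theorem A. ∎

## 3. Standard tools

Let $\mathcal P$ be the set of $\omega$-psh functions, with the $L^1$ topology, and let $\mathcal P_0=\{u\in\mathcal P:\sup u=0\}$. A *Kähler potential* is a smooth $v$ with $\omega_v>0$. For $0\ne s\in H_N$ put $u_s=N^{-1}\log|s|^2$, so that $T_s=\omega_{u_s}$. We use four known facts.

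**(F1) Compactness and approximation** [GZ, BK]. The set $\mathcal P_0$ is compact, and $u\mapsto\omega_u$ identifies it homeomorphically with $\mathcal T$. For continuous $v$, the map $u\mapsto\sup(u-v)$ is continuous on $\mathcal P$.

Every $u\in\mathcal P$ is the decreasing limit of Kähler potentials $v_j$. By Dini's argument, $\sup v_j\to\sup u$, and $v_j\to u$ uniformly on compact sets where $u$ is finite and continuous.

**(F2) Energy** [GZ; BBEGZ, §1]. The functional $E:\mathcal P\to[-\infty,\infty)$ is nondecreasing, concave, upper semicontinuous and continuous along decreasing sequences. It satisfies $E(u+c)=E(u)+cV$.

On $\{E>-\infty\}$ it is strictly concave modulo constants. Equivalently, $\int(u-v)(\omega_v^m-\omega_u^m)>0$ there unless $u-v$ is constant. Functions of finite energy have zero Lelong numbers. For a Kähler potential $v$, we have $E(v)=\frac1{m!}\int_0^1\!\int_Xv\,\omega_{tv}^m\,dt$.

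In particular, $I$ is nonnegative and lower semicontinuous on the compact space $\mathcal T$.

**(F3) Bergman asymptotics** (Tian, Bouche, Catlin, Zelditch; see [MM, Ch. 4]). For a Kähler potential $v$, let $\|s\|_v^2=\int|s|^2e^{-Nv}dV$. Let $B_{N,v}=\sum|s_j|^2e^{-Nv}$, where $(s_j)$ is an orthonormal basis for this norm. Then $N^{-m}B_{N,v}\to\omega_v^m/\omega^m$ uniformly. In particular, $d_N=\dim H_N\sim VN^m$ and
$$|s|^2\le C_vN^me^{Nv}\|s\|_v^2 .\tag{4}$$

**(F4) The $L^2$ estimate** (Hörmander, Demailly [De]). Fix $l$ sufficiently large. For every $n\ge1$, every $w\in\mathcal P$ and every smooth section $f$ of $L^{n+l}$, there is $g$ with $\bar\partial g=\bar\partial f$ and
$$\int|g|^2e^{-nw}dV\le C\int|\bar\partial f|^2e^{-nw}dV .$$

We also use the relation between volumes and energy from Berman and Boucksom [BB]. In our smooth setting it has a short proof. Let $G_N(v)$ be the determinant of $\|\cdot\|_v^2$ relative to $\|\cdot\|_0^2$. Then
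$$\frac d{dt}\log G_N(tv)=-N\int vB_{N,tv}\,dV.$$
Since $\int B_{N,tv}\,dV=d_N$, dominated convergence and (F3) give
$$\log G_N(v)=-N^{m+1}\big(E(v)+o(1)\big).\tag{5}$$

The ellipsoid $\{\|s\|_v^2\le a\}$ has volume $(\pi a)^{d_N}/(d_N!\,G_N(v))$, and $\log d_N!=o(N^{m+1})$. Bounding the Gaussian density from above gives, for fixed $a$,
$$\gamma_N\{\|s\|_v^2\le a\}\le e^{N^{m+1}(E(v)+o(1))}.\tag{6}$$
If $v\le0$, then $\|\cdot\|_0\le\|\cdot\|_v$. So for any $s_N\in H_N$ with $\|s_N\|_0=O(1)$, bounding the density from below gives
$$\gamma_N\{\|s-s_N\|_v\le1\}\ge e^{N^{m+1}(E(v)+o(1))}.\tag{7}$$

## 4. Proof of Theorem B

Identify $\mathcal T$ with $\mathcal P_0$, on which $I=-E$.

**Upper bound.** Fix $a<\inf_{\mathcal F}I$ and $\varepsilon>0$. By (F1) and (F2), each $u\in\mathcal F$ lies strictly below a Kähler potential $v$ with $E(v)<-a$. The sets $\{u'\in\mathcal P_0:\sup(u'-v)<0\}$ are open, so finitely many of them cover $\mathcal F$.

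Suppose that $T_s$ belongs to one of these sets and that $\sup u_s\le\varepsilon$. Then $u_s\le v+\varepsilon$, so $\|s\|^2_{v+\varepsilon}\le V$. By (6), this has probability at most $\exp\big(N^{m+1}(-a+V\varepsilon+o(1))\big)$.

If instead $\sup u_s>\varepsilon$, then $\|s\|_0^2\ge cN^{-m}e^{N\varepsilon}$ by (4). Since $\mathbb Ee^{\|s\|_0^2/2}=2^{d_N}$, this has probability at most $2^{d_N}\exp(-cN^{-m}e^{N\varepsilon}/2)$, which is negligible. Now let $\varepsilon\to0$ and $a\uparrow\inf_{\mathcal F}I$.

**Lower bound.** Let $u\in\mathcal O$, and take $v_j\downarrow u$ as in (F1). Then $v_j-\sup v_j$ lies in $\mathcal O$ for large $j$, and its energy tends to $E(u)$. It therefore suffices to prove the lower bound $E(v)$ for each Kähler potential $v\in\mathcal O$.

Let $\gamma_{N,v}$ be the standard Gaussian measure for $\|\cdot\|_v$. Since $v\le0$, comparing densities gives
$$\gamma_N\ge G_N(v)^{-1}\gamma_{N,v}.$$
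We now use the equidistribution argument of [SZ]. Under $\gamma_{N,v}$, the variable $u_s(x)-v(x)$ has the law of $N^{-1}\log(B_{N,v}(x)|\xi|^2)$, where $\xi$ is a standard complex Gaussian. By (F3), the expectation of $\|u_s-v\|_{L^1}$ is $O(\log N/N)$. Hence $\gamma_{N,v}\{T_s\in\mathcal O\}\to1$, and (5) finishes the proof. ∎

## 5. Zero-free sections of prescribed size

The next proposition is the main step towards Theorem C. It follows the approach of Duval–Sibony [DuS] and Guedj [Gu] to approximating currents by divisors. The treatment of periods by Dirichlet's theorem is as in Donaldson–Sun [DoS].

**Proposition 2.** *Let $K\subset X$ be compact, and suppose that some $\sigma\in H_q$, $q\ge1$, has no zero on $K$. Let $u\in\mathcal P_0$ satisfy $\omega_u=0$ near $K$. Then for every $\varepsilon>0$ there is a holomorphic section $\tau$ of a positive power of $L$ with*
$$u_\tau\le0\ \text{ on }X,\qquad u_\tau\ge u-\varepsilon\ \text{ on }K.$$

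*Proof.* On $Y=X\setminus Z_\sigma$, the function $\rho=-u_\sigma$ is an exhaustion with $dd^c\rho=\omega$. So $Y$ is Stein. The function $\psi=u+\rho$ is psh on $Y$, with $dd^c\psi=\omega_u$. Fix $R>\max_K\rho$.

**Step 1: detecting the support of $\omega_u$.** Embed $Y$ as a closed submanifold of some $\mathbb C^p$. By the Docquier–Grauert theorem, a neighbourhood of $Y$ admits a holomorphic retraction $\pi$ onto $Y$. For small $\delta$, let $\phi(z)$ be the mean of $\psi\circ\pi$ over the ball $B(z,\delta)\subset\mathbb C^p$.

On a neighbourhood of $\{\rho\le R+1\}$ in $Y$, the function $\phi$ is continuous and psh, and $\phi\ge\psi$. If $\delta$ is small enough, then $\phi=\psi$ near $K$.

Conversely, suppose that $\phi(z)=\psi(z)$. By Jensen's formula, $\psi\circ\pi$ is harmonic in $B(z,\delta)$. Being psh, it is then pluriharmonic there, so $z\notin\operatorname{supp}\omega_u$.

Since $\phi-\psi$ is nonnegative and lower semicontinuous, the set
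$$K'=\{\rho\le R,\ \phi=\psi\}$$
is compact. It contains a neighbourhood of $K$ and is disjoint from $\operatorname{supp}\omega_u$. Choose a smoothly bounded open set $W$ with
$$K'\subset W\Subset\{\rho<R+1\}\setminus\operatorname{supp}\omega_u,$$
and a cutoff $\chi\in C_c^\infty(W)$ equal to $1$ near $K'$.

**Step 2: a global weight.** Take $A>2\max_{\{\rho\le R+1\}}|\phi|$. Define
$$\Phi=\max\{\phi,\ A(\rho-R-\tfrac12)\}\ \text{ on }\{\rho\le R+1\},\qquad \Phi=A(\rho-R-\tfrac12)\ \text{ elsewhere in }Y.$$
Then $\Phi$ is continuous and psh, and $\Phi=\phi$ on $\{\rho\le R\}$. The function
$$b=\Phi+(\rho-R)_+-(A+1)\rho$$
is constant near $Z_\sigma$. It therefore extends continuously to $X$, with $dd^cb\ge-(A+1)\omega$.

For small $t>0$ put
$$w=(1-(A+1)t)u+tb\in\mathcal P,\qquad \psi'=(1-At)\psi,\qquad u'=\psi'-\rho .$$
Since $u\le0$, we may choose $t$ so that
$$u-\varepsilon/4\le w\le\varepsilon/4\quad\text{on }X.\tag{8}$$
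A direct computation gives $w-u'=t\,[\Phi-\psi+(\rho-R)_+]$. Hence
$$w\ge u'\text{ on }W,\qquad w=u'\text{ near }K,\qquad w\ge u'+c\text{ on }\operatorname{supp}d\chi .\tag{9}$$

**Step 3: periods.** The function $\psi'$ is pluriharmonic near $\overline W$, so $\beta=\operatorname{Im}\partial\psi'$ is closed there. Choose smooth closed real forms $\beta_j$ on $\overline W$, with periods in $2\pi\mathbb Z$, whose classes form a basis of the finite-dimensional space $H^1(\overline W,\mathbb R)$. Write $[\beta]=\sum a_j[\beta_j]$.

By Dirichlet's theorem, there are multiples $n\to\infty$ of $q$ and integers $p_{n,j}$ with $na_j-p_{n,j}\to0$ for all $j$. The forms $\theta_n=\sum(na_j-p_{n,j})\beta_j$ tend to $0$ uniformly, and $n\beta-\theta_n$ has periods in $2\pi\mathbb Z$. Integrating from a base point in each component of $W$, we obtain a single-valued function
$$\Theta_n=\exp\Big(\frac n2\psi'+i\int(n\beta-\theta_n)\Big).$$
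It satisfies $|\Theta_n|^2=e^{n\psi'}$ and $\bar\partial\Theta_n=-i\theta_n^{0,1}\Theta_n$.

**Step 4: correction.** Fix a multiple $l$ of $q$ for which (F4) holds. The smooth section $f_n=\chi\Theta_n\sigma^{(n+l)/q}$ of $L^{n+l}$ satisfies $|f_n|^2=\chi^2e^{nu'-l\rho}$. By (9),
$$\int|f_n|^2e^{-nw}dV\le C,\qquad\int|\bar\partial f_n|^2e^{-nw}dV\le C\big(\sup|\theta_n|^2+e^{-cn}\big)\to0 .$$
So (F4) gives holomorphic sections $\tau_n=f_n-g_n$ with $\int|g_n|^2e^{-nw}dV\to0$.

Cover $K$ by finitely many coordinate balls $B'\Subset B\subset K'$. On $B$ write $\psi'=2\operatorname{Re}G$ with $G$ holomorphic, and write $g_n=\tilde g_n\,e^{nG}\sigma^{(n+l)/q}$. Then $\|\tilde g_n\|_{L^2(B)}\to0$, and $|\bar\partial\tilde g_n|=|\theta_n^{0,1}|\to0$ uniformly. The Bochner–Martinelli formula, applied after a cutoff, gives
$$\sup_{B'}|\tilde g_n|\le C\big(\|\tilde g_n\|_{L^2(B)}+\sup_B|\bar\partial\tilde g_n|\big)\to0 .$$
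Since $|g_n|/|f_n|=|\tilde g_n|$ on $B$, we get $|\tau_n|^2\ge ce^{nw}$ on $K$ for large $n$.

On the other hand, $\int|\tau_n|^2e^{-nw}dV\le C$. So (8) and (4) give $|\tau_n|^2\le Cn^me^{n\varepsilon/4}$ on $X$. For large $n$, therefore, $u_{\tau_n}\le\varepsilon/2$ on $X$ and $u_{\tau_n}\ge u-\varepsilon/2$ on $K$. A constant multiple of $\tau_n$ has the required properties. ∎

## 6. Proof of Theorem C, parts 1–3

**Part 1.** If $\sigma$ has no zero on $\overline U$, then for large $R$ the bounded function $\max(u_\sigma,-R)$ defines a current vanishing near $\overline U$. Thus $J(U)\le J(\overline U)<\infty$. The set $\mathcal F_U=\{T:T|_U=0\}$ is compact and convex, so $I$ attains its minimum there.

Let $u_0\ne u_1$ in $\mathcal P_0$ have finite energy, and put $u=(u_0+u_1)/2\le0$. By (F2),
$$I(\omega_u)\le-E(u)<\tfrac12\big(I(\omega_{u_0})+I(\omega_{u_1})\big).$$
So the minimizer is unique. The same inequality shows that $\omega$ is the only zero of $I$ on $\mathcal T$. Hence $J(U)>0$.

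**Part 2.** The upper bound is Theorem B applied to $\mathcal F_U$.

For the lower bound, put $K=\overline U$. Let $u\in\mathcal P_0$ have finite energy, with $\omega_u=0$ near $K$. Fix $\varepsilon>0$, and let $\tau\in H_n$ be given by Proposition 2.

The set $\mathcal N(U)$ contains $n$ and is closed under addition. It therefore contains all large multiples of its greatest common divisor. So each large $N\in\mathcal N(U)$ can be written $N=an+b$, with $a\ge1$ and with $b$ in a fixed finite subset of $\mathcal N(U)$. For each such $b$, choose $\sigma_b\in H_b$ with $|\sigma_b|\le1$ and with no zero on $K$. Then $s_N=\tau^a\sigma_b$ satisfies
$$|s_N|\le1\text{ on }X,\qquad|s_N|^2\ge ce^{N(u-\varepsilon)}\text{ on }K .$$

The function $u$ is smooth near $K$. Take $v_j\downarrow u$ as in (F1), and put $v=v_j-3\varepsilon$ with $j$ large. Then
$$u-3\varepsilon\le v\le0\text{ on }X,\qquad v\le u-2\varepsilon\text{ on }K.$$
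If $\|s-s_N\|_v\le1$ and $N$ is large, then (4) gives
$$|s-s_N|^2\le CN^me^{N(u-2\varepsilon)}<|s_N|^2\quad\text{on }K.$$
So $s$ has no zero on $K$. By (7),
$$\liminf_{N\in\mathcal N(U)}N^{-m-1}\log P_N(U)\ge E(v)\ge E(u)-3V\varepsilon .$$
Let $\varepsilon\to0$ and take the supremum over $u$.

**Part 3.** The asymptotic formula follows from part 2. We may assume that $\mathcal O$ is open. By compactness and uniqueness, $\inf_{\mathcal F_U\setminus\mathcal O}I>J(U)$. Apply Theorem B to $\mathcal F_U\setminus\mathcal O$ and divide by $P_N(U)$. ∎

## 7. Regular sets

In case (a), we have $J(U_t)\le J(\overline U_t)\le J(U_{t'})$ for $t<t'$. So $U_t$ is regular whenever the monotone function $t\mapsto J(U_t)$ is right-continuous at $t$. This excludes only countably many $t$.

Cases (b) and (c) follow from the next proposition. Its proof adapts the gluing method of Błocki and Kołodziej [BK].

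**Proposition 3.** *Let $\Omega$ be a coordinate ball, and let $U\Subset\Omega$ be admissible and star-shaped with respect to all points of some ball. Suppose that there is a bounded $v\in\mathcal P_0$ with $\omega_v=0$ near $\overline U$ and $\omega_v\ge c\omega$ outside a compact set $Q\subset\Omega$. Then $U$ is regular.*

*Proof.* Note that $\overline U\subset Q$. Translate the coordinates so that the ball in the hypothesis is $B(0,a)$. Then
$$B((1-t)z,ta)\subset U\qquad(z\in\overline U,\ 0<t<1).\tag{10}$$
Write $T_U=\omega_u$ with $u\in\mathcal P_0$. By (F2), $u$ has zero Lelong numbers.

Choose finitely many coordinate balls $\Omega_i$ and open sets $\Omega_i''\Subset\Omega_i'\Subset\Omega_i$ such that the $\Omega_i''$ cover $X$ and
$$\Omega_0=\Omega,\qquad Q\subset\Omega_0'',\qquad \Omega_i\cap Q=\emptyset\quad(i\ge1).$$
Choose smooth functions $\chi_i:X\to[-1,0]$, equal to $0$ on $\Omega_i''$ and to $-1$ near $X\setminus\Omega_i'$. Each is constant near $Q$, so $dd^c\chi_i\ge-C_0\omega_v$ for some $C_0>0$.

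On $\Omega_i$ write $\omega=dd^c\varphi_i$ and $\psi_i=u+\varphi_i$. Let $\mathcal A_\delta$ denote averaging over coordinate balls of radius $\delta$. For small $\delta$, define $\omega$-psh functions near $\overline{\Omega_i'}$ by
$$u^0_\delta(z)=(\mathcal A_\delta\psi_0)\big((1-2\delta/a)z\big)-\varphi_0(z),\qquad u^i_\delta=\mathcal A_\delta\psi_i-\varphi_i\quad(i\ge1).$$
By (10), $\omega+dd^cu^0_\delta=0$ near $\overline U$.

Let $u^*_\delta(x)$ be the supremum of $u$ over the geodesic ball of radius $\delta$ about $x$. We claim that
$$u^i_\delta-u_\delta^*\to0\quad\text{uniformly on }\overline{\Omega_i'}\text{ as }\delta\to0.\tag{11}$$

To see this, let $M(z,\delta)=\max_{\overline B(z,\delta)}\psi_i$. This function is continuous, and convex in $\log\delta$. For fixed $\lambda>1$, fixed small $r$, and $\lambda\delta<r$, convexity gives
$$0\le\frac{M(z,\lambda\delta)-M(z,\delta)}{\log\lambda}\le\frac{M(z,r)-M(z,\delta)}{\log(r/\delta)} .$$
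As $\delta\downarrow0$, the right side decreases to the Lelong number at $z$, which is $0$. By Dini's theorem the convergence is locally uniform. Comparing nested balls, we see that $M$ changes by $o(1)$ when the radius is multiplied by a bounded factor or the centre is moved by $O(\delta)$.

Next, let $y\in\overline B(z,\delta)$ be a maximum point of $\psi_i$ on that ball. Then $B(z,\delta)\subset B(y,2\delta)\subset B(z,3\delta)$. The sub-mean inequality at $y$ gives
$$0\le M(z,3\delta)-\mathcal A_\delta\psi_i(z)\le4^m\big(M(z,3\delta)-M(z,\delta)\big)=o(1).$$
Geodesic and coordinate balls are comparable, and $\varphi_i$ is smooth. This proves (11).

Fix $0<\varepsilon<1$ and define
$$w_\delta(x)=\max_{i:\,x\in\Omega_i'}\Big\{(1-\varepsilon)u^i_\delta(x)+\varepsilon v(x)+\frac{\varepsilon}{C_0}\chi_i(x)\Big\}.$$
Each term is $\omega$-psh. By (11), for small $\delta$ the $i$-th term does not attain the maximum near $\partial\Omega_i'$. Hence $w_\delta\in\mathcal P$. Near $\overline U$ only the term $i=0$ occurs, so $\omega_{w_\delta}=0$ there.

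Finally, (11) and $u\le u^*_\delta\le0$ give, uniformly on $X$,
$$(1-\varepsilon)u+\varepsilon v-o(1)\le w_\delta\le o(1).$$
By monotonicity and concavity of $E$,
$$J(\overline U)\le I(\omega_{w_\delta})\le(1-\varepsilon)J(U)+\varepsilon I(\omega_v)+o(1).$$
Let $\delta\to0$ and then $\varepsilon\to0$. ∎

**Case (b).** Let $\sigma\in H_1$ define the hyperplane at infinity. Its powers show that $\mathcal N(U)$ contains every $N$. Take $v=\max(u_\sigma,-R)$ with $R$ large, normalized to lie in $\mathcal P_0$. Proposition 3 applies with $\Omega$ a sufficiently large ball in $\mathbb C^m$.

**Case (c).** Let $\Omega$ be a coordinate ball centred at $p$, with $\omega=dd^c\varphi$ on $\Omega$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $p$. For small $\eta>0$, the function $v_1=\eta\chi\log|z|^2$ satisfies $\omega_{v_1}\ge\omega/2$.

On a small ball about $p$, replace $v_1$ by $\max(v_1,-\varphi-R)$, with $R$ so large that nothing changes near the boundary of that ball. After normalization, this gives a bounded $v\in\mathcal P_0$ with $\omega_v=0$ near $p$ and $\omega_v\ge\omega/2$ outside a compact subset of $\Omega$.

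Small geodesic balls about $p$ are convex in the chart, because $\operatorname{dist}(p,\cdot)^2$ has positive definite Hessian at $p$. By (F3), two consecutive powers of $L$ have sections not vanishing at $p$. So for a small ball $U$, the semigroup $\mathcal N(U)$ contains all large $N$. Proposition 3 applies, and the proof of Theorem C is complete. ∎

## 8. Example: the conditioned zeros outside a ball

Consider $SU(m+1)$ polynomials and $U=B(0,r)\subset\mathbb C^m$, so that $\ell=1$. If $r<1$, let $x_r$ be the zero of $F$ in $(0,1)$, and put $R^2=x_r/(1-x_r)$. If $r\ge1$, put $x_r=1$ and $R=\infty$.

**Corollary 4.** *Conditioned on having no zero in $U$, the currents $N^{-1}[Z_f]$ converge in probability on $\mathbb C^m$ to $dd^c\psi$, where*
$$\psi(z)=\begin{cases}0,&|z|\le r,\\ x_r\log(|z|^2/r^2),&r\le|z|\le R,\\ \log(1+|z|^2),&|z|\ge R.\end{cases}$$

*Proof.* Write $T_U=\omega_u$ with $u\in\mathcal P_0$. By uniqueness, $u$ is unitarily invariant. So $u+\log(1+|z|^2)=g(\log|z|^2)$, where $g$ is convex and $g(t)\le\log(1+e^t)$. A radial pluriharmonic function on a ball is constant, so $g$ is a nonpositive constant for $t\le\log r^2$.

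The tangent to $\log(1+e^t)$ with slope $x$ takes the value $F(x)$ at $t=\log r^2$. Hence the displayed $\psi$ corresponds to the largest convex function satisfying these constraints. Since $E$ is monotone, it gives the minimizer. Now apply Theorem C. ∎

For $m=1$, the shell $r<|z|<R$ is a forbidden region of the kind found in [GN, DGW]. For $m\ge2$, the limit current is nowhere zero in the shell. It has rank $m-1$ there and vanishes along the complex lines through the origin.
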